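\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Extension from Monge--Amp\`ere currents]{Extension theorems for functions holomorphic along Monge--Amp\`ere currents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a Stein manifold of dimension $n\geq 2$ with a locally bounded plurisubharmonic exhaustion function $\varphi$, and let $T=(\ddb\varphi)^{n-1}$. We prove that a continuous function $f$, given only on the support of $T$, extends holomorphically to $X$ if and only if $\db(fT)=0$. For functions given on a neighborhood we reach the top power: if $\varphi$ is a smooth Morse function, every function holomorphic near the support of $(\ddb e^{\varphi})^{n}$ extends to $X$. For an arbitrary smooth $\varphi$, it is enough to add the part of the support of $T$ that lies on degenerate critical levels. These results strengthen a theorem of S. Lee and Y. Nagata on neighborhoods of the support of $(\ddb\varphi)^{n-2}$.
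\end{abstract}

\maketitle

\section{Introduction}

By the Hartogs extension theorem, a function holomorphic near the connected boundary of a bounded domain in $\C^n$, $n\geq2$, extends to the domain. This article concerns subsets of the interior with a similar property, defined by a plurisubharmonic exhaustion function $\varphi$.

The Shilov boundary of a smoothly bounded pseudoconvex domain is the closure of its strictly pseudoconvex boundary points (see \cite{Basener}). For the sublevel sets of a smooth $\varphi$, all such points lie in the support of $(\ddb\varphi)^{n-1}$. This led Y. Tiba \cite{Tiba} to ask whether holomorphic functions on that support extend to the whole domain. He obtained the extension with the power $n-3$ in place of $n-1$. S. Lee and Y. Nagata raised the power by one.

\begin{theorem}[\cite{LN}]\label{thm:LN}
Let $n\geq3$, and let $\varphi$ be a smooth negative plurisubharmonic function on a bounded domain $\Omega\subset\C^n$ which tends to $0$ at $\partial\Omega$. Then every holomorphic function on a connected open neighborhood of $\Supp(\ddb\varphi)^{n-2}$ in $\Omega$ extends to $\Omega$.
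\end{theorem}

Tiba \cite{Tiba2} then treated Stein manifolds of dimension $n\geq 3$ and intersections of at most $n-2$ sets $\Supp\ddb\varphi_j$, together with higher cohomology. In all these results the function is given on an open set. The restriction to $n-2$ comes from an integrability condition in a Donnelly--Fefferman type estimate.

We improve Theorem \ref{thm:LN} in two ways. At the power $n-1$ we dispense with the neighborhood, and with a neighborhood we pass to the power $n$.

Throughout, $X$ is a connected Stein manifold of dimension $n\geq2$. A nonconstant plurisubharmonic function $\varphi$ on $X$ is called an \emph{exhaustion} if
\[
\Omega_c=\{\varphi<c\}\Subset X\quad\text{for all } c<c_*:=\sup\nolimits_X\varphi\in(-\infty,+\infty].
\]
This includes the functions in Theorem \ref{thm:LN}. For locally bounded $\varphi$ we put
\[
T=(\ddb\varphi)^{n-1},\qquad S=\Supp T,
\]
where the product is that of Bedford and Taylor. The coefficients of $T$ are measures, so $fT$ is defined for every continuous function $f$ on $S$.

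\begin{theorem}\label{thm:main}
Let $\varphi$ be a locally bounded plurisubharmonic exhaustion of $X$. A continuous function $f:S\to\C$ is the restriction of a holomorphic function on $X$ if and only if
\[
\db(fT)=0
\]
in the sense of currents. The extension is unique.
\end{theorem}

The set $S$ may have no interior. Even where it has interior, the equation may impose a single Cauchy--Riemann condition. For example, let $\varphi=\sum_j\varphi_j(z_j)$ on $\C^n$, where the $\varphi_j$ are Green functions of regular compact sets in $\C$ with pole at infinity. Then $S$ is a union of lines parallel to the axes, and Theorem \ref{thm:main} gives a case of Siciak's theorem on separately holomorphic functions \cite{Siciak}.

When $\varphi$ is smooth, the Shilov boundaries point to a smaller set than $S$, namely
\[
\Sigma=\Supp(\ddb e^{\varphi})^{n}.
\]
We have
\begin{equation}\label{eq:exp}
(\ddb e^{\varphi})^{n}=e^{n\varphi}\big((\ddb\varphi)^n+n\,i\partial\varphi\wedge\db\varphi\wedge(\ddb\varphi)^{n-1}\big).
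\end{equation}
Hence $\Sigma\subset S$, and $\Sigma$ is the closure of the set of strictly pseudoconvex points of the level hypersurfaces of $\varphi$. If $\varphi<0$, it is also the support of the Monge--Amp\`ere measure of $-\log(-\varphi)$.

\begin{theorem}\label{thm:top}
Let $\varphi$ be a smooth plurisubharmonic exhaustion of $X$. Let $\Lambda$ be the set of values of $\varphi$ at its degenerate critical points, and put
\[
Z=\Sigma\cup\big(S\cap\varphi^{-1}(\Lambda)\big).
\]
Then every holomorphic function on an open neighborhood of $Z$ agrees near $Z$ with a unique holomorphic function on $X$.

In particular, if $\varphi$ is a Morse function, every holomorphic function on a connected open neighborhood of $\Supp(\ddb e^\varphi)^n$ extends to $X$.
\end{theorem}

Since $Z\subset S\subset\Supp(\ddb\varphi)^{n-2}$, each of the two theorems contains Theorem \ref{thm:LN} and an affirmative answer to Tiba's question. By Sard's theorem, $Z$ and $\Sigma$ agree on almost every level. It can happen that $S=X$ while $Z$ is a thin set (Example \ref{ex:thin}). The second part of $Z$ cannot be omitted in general (Example \ref{ex:top}), although we do not claim that it is minimal for each $\varphi$.

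The proof of Theorem \ref{thm:main} is quantitative. Fix a smooth proper strictly plurisubharmonic function $\psi:X\to[0,\infty)$ and put $\beta=\ddb\psi$. For a function $f$ and a $(0,1)$-form $\gamma$, write
\[
\|f\|_U^2=\int_U|f|^2\beta\wedge T,\qquad \|\gamma\|^2_U=\int_U i\bar\gamma\wedge\gamma\wedge T .
\]

\begin{corollary}\label{cor:stab}
Let $\varphi$ be a continuous plurisubharmonic exhaustion of $X$. Suppose that $m=\min\varphi<a<b<c_*$ and $0<\theta<(b-a)/(b-m)$. Then there is a constant $C$ such that
\[
\inf_{F\in\cO(\Omega_a)}\|f-F\|_{\Omega_a}\leq C\,\|\db f\|_{\Omega_b}^{\theta}\big(\|f\|_{\Omega_b}+\|\db f\|_{\Omega_b}\big)^{1-\theta}
\]
for all $f\in C^\infty(X)$. In general this fails for $\theta>(b-a)/(b-m)$.
\end{corollary}

In Section 3 we prove an estimate with the weight $e^{\psi-t\varphi}$, by replacing the factors $\ddb\varphi$ of $T$ with $\beta$ one at a time. Each replacement costs a factor $t$, while the error caused by a cut-off decays exponentially in $t$. The integrations by parts follow Siu's $\partial\db$-Bochner--Kodaira method \cite{Siu}, which Berndtsson and Sibony \cite{BS} used to study the $\db$-equation on positive currents. In Section 4 an auxiliary Monge--Amp\`ere equation allows us to apply the estimate to continuous weak solutions. Section 5 proves Theorem \ref{thm:top}, and Section 6 contains the examples.

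\section{Preliminaries}

This section fixes notation and collects the facts that we use. From now on $\varphi$ is a locally bounded plurisubharmonic exhaustion of $X$. The sets $\Omega_c$ are Stein. By the maximum principle $\varphi<c_*$ everywhere, so each compact set lies in some $\Omega_c$ with $c<c_*$. For a complex-valued function $u$ we write
\[
P(u)=i\partial\bar u\wedge\db u\geq0 .
\]

Let $u_0,\dots,u_k$ be locally bounded plurisubharmonic functions. The current $\ddb u_1\wedge\dots\wedge\ddb u_k$ and its product with $u_0$ are weakly continuous along decreasing sequences with locally bounded limits, and they put no mass on pluripolar sets. Their local masses are bounded in terms of the sup norms of the $u_l$, by the Chern--Levine--Nirenberg inequality. See \cite{BT} and \cite[Chapter III]{Demailly}.

Near any given compact subset of $X$ there are smooth strictly plurisubharmonic functions $\varphi_j\downarrow\varphi$. To obtain them, embed $X$ in a Euclidean space, compose $\varphi$ with a holomorphic retraction of a neighborhood onto $X$, convolve, and add $\psi/j$. We write $\omega_j=\ddb\varphi_j$ and $T_j=\omega_j^{n-1}$, so that $T_j\to T$. If $\varphi<a$ on a compact set, then $\varphi_j<a$ there for large $j$.

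We use H\"ormander's theorem in the following form (see \cite[Chapter VIII]{Demailly}). If $U\Subset X$ is a Stein open set, there is a constant $C$ such that for each $g$ smooth near $\overline U$ some $F\in\cO(U)$ satisfies
\begin{equation}\label{eq:Hor}
\int_U|g-F|^2\beta^n\leq C\int_U P(g)\wedge\beta^{n-1}.
\end{equation}

We also need Alexandrov's pointwise inequality, which is the mixed Hodge--Riemann relation in bidegree $(1,1)$ (see \cite{Timorin}). Let $\omega$ be a positive definite $(1,1)$-form, and let $\Xi$ be a product of $n-2$ such forms. Then, for a complex $(1,1)$-form $A$,
\begin{equation}\label{eq:Alex}
A\wedge\omega\wedge\Xi=\lambda\,\omega^2\wedge\Xi
\quad\Longrightarrow\quad
A\wedge\bar A\wedge\Xi\leq|\lambda|^2\omega^2\wedge\Xi .
\end{equation}

\begin{lemma}\label{lem:Hardy}
Let $D\Subset X$ have smooth boundary. Let $\Theta$ be a closed positive $(n-1,n-1)$-form and $w$ a real function, both smooth on $\overline D$. If $u\in C^\infty(\overline D)$ vanishes on $\partial D$, then
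\[
\int_D e^w|u|^2\,\ddb w\wedge\Theta\leq\int_D e^wP(u)\wedge\Theta .
\]
If $u$ has compact support, the same holds for $\Theta=T$.
\end{lemma}

\begin{proof}
Put $\xi=\partial u+u\,\partial w$. A direct computation gives
\begin{equation}\label{eq:Hardy}
d\big(ie^w\bar u\,(\xi+\db u)\wedge\Theta\big)=e^w\big(P(u)-i\xi\wedge\bar\xi-|u|^2\ddb w\big)\wedge\Theta .
\end{equation}
Now apply Stokes' theorem. For the last assertion use $T_j\to T$.
\end{proof}

The next lemma is a version of Tiba's interior estimate \cite[Section 4]{Tiba}.

\begin{lemma}\label{lem:int}
Let $a<c_*$.
\begin{enumerate}
\item[(i)] Let $K\subset\Omega_a$ be compact and let $\Omega_a\Subset U\Subset X$. There is a constant $C$ such that
\[
\sup_K|G|^2\leq C\int_U|G|^2\beta\wedge T\qquad\text{for all }G\in\cO(U).
\]
The same inequality holds with $T_j$ in place of $T$ for all large $j$, with $C$ independent of $j$.
\item[(ii)] If $\varphi$ is smooth, then $\sup_{\Omega_a}|G|=\sup_{\Sigma\cap\Omega_a}|G|$ for all $G\in\cO(\Omega_a)$.
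\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a_0<a_1<\dots<a_n=a$ such that $\varphi<a_0$ on a compact neighborhood of $K$. Let $\phi=\varphi_j$ with $j$ large, or $\phi=\varphi$ if $\varphi$ is smooth. Put $\vartheta=\ddb e^\phi$, so that $\vartheta\geq e^\phi P(\phi)$.

For $0\leq k<n$, take $\kappa_k\in C^\infty(\mathbb R)$ equal to $1$ on $(-\infty,a_k]$ and to $0$ near $[a_{k+1},\infty)$. Lemma \ref{lem:Hardy} with $w=\psi$, $u=\kappa_k(\phi)G$ and $\Theta=\vartheta^k\wedge\beta^{n-1-k}$ gives
\[
\int_{\{\phi<a_k\}}|G|^2\vartheta^k\wedge\beta^{n-k}\leq C\int_{\{\phi<a_{k+1}\}}|G|^2\vartheta^{k+1}\wedge\beta^{n-k-1}.
\]
Together with the mean value inequality, this yields
\begin{equation}\label{eq:int}
\sup_K|G|^2\leq C\int_{\Omega_a}|G|^2\vartheta^n\qquad\text{for } G\in\cO(\Omega_a).
\end{equation}
Applying \eqref{eq:int} to the powers of $G$, with $K$ arbitrary, proves (ii).

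For (i), take $\chi\in C_c^\infty(U)$ equal to $1$ on $\Omega_a$. By \eqref{eq:exp} we have $\vartheta^n\leq C\vartheta\wedge T_j$. Lemma \ref{lem:Hardy} with $w=e^\phi$, $u=\chi G$ and $\Theta=T_j$ therefore bounds the right-hand side of \eqref{eq:int} by $C\int|G|^2P(\chi)\wedge T_j$. The constants do not depend on $j$, because the $\varphi_j$ are uniformly bounded. This proves (i) for $T_j$. As $\chi$ has compact support, we may let $j\to\infty$ to obtain it for $T$.
\end{proof}

\section{Carleman type estimates along Monge--Amp\`ere currents}

The aim of this section is the following estimate. Put $m=\inf_X\varphi$, which is finite.

\begin{proposition}\label{prop:Carl}
Suppose that $c<c'<a<b<c_*$, that $\Omega_c\Subset\Omega_{c'}\Subset\Omega_a$, and that $\Omega_b\Subset W\Subset X$. There is a constant $C$ such that, for every $f\in C^\infty(X)$ and every $t\geq1$, some $F\in\cO(\Omega_c)$ satisfies
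\begin{equation}\label{eq:Carl}
\|f-F\|^2_{\Omega_c}\leq C\,t^{n-1}\Big(e^{t(a-m)}\|\db f\|_W^2+e^{-t(b-a)}\|f\|^2_W\Big).
\end{equation}
\end{proposition}

Let $D\supset\overline W$ be a sublevel set of $\psi$ at a regular value. Let $\mathcal D$ be the space of functions in $C^\infty(\overline D)$ that vanish on $\partial D$. For a smooth strictly plurisubharmonic function $\phi$ near $\overline D$, put
\begin{gather*}
\omega=\ddb\phi,\qquad w=\psi+t(a-\phi),\\
\Theta_k=\omega^k\wedge\beta^{n-1-k},\qquad \mu_k=\omega^k\wedge\beta^{n-k},\qquad E_k(u)=\int_De^wP(u)\wedge\Theta_k .
\end{gather*}
Note that $\ddb w=\beta-t\omega$.

\begin{lemma}\label{lem:Boch}
Let $1\leq k\leq n-1$ and $\Xi=\omega^{k-1}\wedge\beta^{n-1-k}$. For $u\in\mathcal D$ put $A=ie^{-w}\partial(e^w\db u)$. Then
\[
E_{k-1}(u)-tE_k(u)\leq\int_De^wA\wedge\bar A\wedge\Xi .
\]
\end{lemma}

\begin{proof}
Write $A=iB$, where $B=\partial\db u+\partial w\wedge\db u$. We have $\db B=-\partial\db w\wedge\db u$ and $\db(e^w\partial\bar u)=e^w\bar B$. Hence
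\[
d\big(e^w\partial\bar u\wedge B\wedge\Xi\big)=e^w\big(A\wedge\bar A-P(u)\wedge\ddb w\big)\wedge\Xi .
\]
Since $\ddb w\wedge\Xi=\Theta_{k-1}-t\Theta_k$, it remains to check that the boundary term in Stokes' theorem is nonnegative.

Write $u=h\rho$, where $\rho=\psi-\text{const}$ is the defining function of $D$. After pull-back to $\partial D$ we have $\partial\rho=-\db\rho$ and $\partial\bar u=\bar h\,\partial\rho$. Every term of $B$ other than $h\,\partial\db\rho$ contains $\rho$, $\partial\rho$ or $\db\rho$. So the boundary term equals
\[
\int_{\partial D}e^w|h|^2\,i\db\rho\wedge\beta\wedge\Xi .
\]
It is nonnegative because $d\rho\wedge i\db\rho\wedge\beta\wedge\Xi=P(\rho)\wedge\beta\wedge\Xi\geq0$.
\end{proof}

The following lemma replaces one factor $\omega$ by $\beta$. Its constants do not depend on $\phi$.

\begin{lemma}\label{lem:step}
Let $1\leq k\leq n-1$. For every $g\in\mathcal D$ there is $u\in\mathcal D$ such that
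\[
\int_De^w|g-u|^2\mu_k\leq E_k(g),\qquad E_{k-1}(u)\leq t\,E_k(g).
\]
\end{lemma}

\begin{proof}
On the Sobolev space $H^1_0(D)$ consider the functional
\[
J(v)=E_k(v)+t\int_De^w|v-g|^2\mu_{k+1}.
\]
Identity \eqref{eq:Hardy} with zero weight shows that $\int_DP(v)\wedge\Theta_k=\int_DP(\bar v)\wedge\Theta_k$. Hence $J$ is coercive, and it has a minimizer $u$. With $A$ and $\Xi$ as in Lemma \ref{lem:Boch}, the Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
A\wedge\omega\wedge\Xi=t(u-g)\,\omega^2\wedge\Xi .
\end{equation}
This is a linear scalar equation with smooth coefficients on $\overline D$, whose principal part is real and elliptic. By boundary regularity, $u\in\mathcal D$. Expanding $J$ at its minimum, we get
\begin{equation}\label{eq:Pyth}
E_k(g)=J(g)=J(u)+E_k(g-u)+t\int_De^w|g-u|^2\mu_{k+1}.
\end{equation}

Lemma \ref{lem:Hardy} with $\Theta=\Theta_k$, followed by \eqref{eq:Pyth}, gives
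\[
\int_De^w|g-u|^2\mu_k\leq E_k(g-u)+t\int_De^w|g-u|^2\mu_{k+1}\leq E_k(g).
\]
Lemma \ref{lem:Boch}, \eqref{eq:Alex} and \eqref{eq:EL} give
\[
E_{k-1}(u)\leq tE_k(u)+t^2\int_De^w|u-g|^2\mu_{k+1}=tJ(u)\leq tE_k(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Carl}]
Fix a real $\chi\in C_c^\infty(W)$ equal to $1$ on $\Omega_b$, and fix open sets
\[
\Omega_{c'}=U_0\Supset U_1\Supset\dots\Supset U_{n-1}\Supset\Omega_c .
\]
Take $\phi=\varphi_j$, with $j$ so large that $\phi<a$ on $\overline{U_0}$. Then $w\geq0$ on $U_0$. Also $\phi\geq m$ on $D$, and $\phi\geq b$ on $\Supp d\chi$. Below, $C$ is independent of $j$, $t$ and $f$.

Put $g_{n-1}=\chi f$ and $\delta_j=t^{n-1}E_{n-1}(g_{n-1})$. Then
\[
\delta_j\leq Ct^{n-1}\Big(e^{t(a-m)}\int\chi^2P(f)\wedge T_j+e^{-t(b-a)}\int|f|^2P(\chi)\wedge T_j\Big),
\]
so $\limsup_j\delta_j$ is bounded by an expression of the form on the right of \eqref{eq:Carl}. Repeated use of Lemma \ref{lem:step} gives $g_{n-2},\dots,g_0\in\mathcal D$ with
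\begin{equation}\label{eq:chain}
\int_{U_0}P(g_k)\wedge\Theta_k\leq\delta_j\quad(k\geq0),\qquad \int_{U_0}|g_k-g_{k-1}|^2\mu_k\leq\delta_j\quad(k\geq1).
\end{equation}
By \eqref{eq:Hor}, there is $F_j\in\cO(U_0)$ for which the inequality
\begin{equation}\label{eq:ind}
\int_{U_k}|g_k-F_j|^2\mu_k\leq C\delta_j
\end{equation}
holds with $k=0$.

Assume \eqref{eq:ind} for some $k\leq n-2$, and take $\chi_k\in C_c^\infty(U_k)$ equal to $1$ on $U_{k+1}$. Apply Lemma \ref{lem:Hardy} to $\chi_k(g_k-F_j)$, with the form $\Theta_k$ and the uniformly bounded weight $\phi$. We obtain
\[
\int_{U_{k+1}}|g_k-F_j|^2\mu_{k+1}\leq C\int_{U_k}P(g_k)\wedge\Theta_k+C\int_{U_k}|g_k-F_j|^2\mu_k\leq C\delta_j .
\]
With the second inequality in \eqref{eq:chain}, this gives \eqref{eq:ind} for $k+1$. For $k=n-1$ we arrive at
\[
\int_{U_{n-1}}|f-F_j|^2\beta\wedge T_j\leq C\delta_j .
\]

By Lemma \ref{lem:int}(i), the sequence $F_j$ is locally bounded on $\Omega_c$. A subsequence converges locally uniformly to some $F\in\cO(\Omega_c)$. Since $T_j\to T$ weakly, $\|f-F\|^2_{\Omega_c}\leq C\limsup_j\delta_j$.
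\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
Choose $a<a'<b'<b$ with $(b'-a')/(b'-m)>\theta$. Put $x=\|\db f\|_{\Omega_b}$ and $y=x+\|f\|_{\Omega_b}$. Since $\varphi$ is continuous, Proposition \ref{prop:Carl} applies with $W=\Omega_b$. It bounds the square of the infimum by
\[
Ct^{n-1}e^{-t(b'-a')}\big(e^{t(b'-m)}x^2+y^2\big).
\]
Take $t=1+2\log(y/x)/(b'-m)$, or let $t\to\infty$ if $x=0$. The last assertion is shown in Example \ref{ex:theta}.
\end{proof}

\section{Proof of the main Theorem \ref{thm:main}}

To apply Proposition \ref{prop:Carl}, we need a Friedrichs type approximation on $T$.

\begin{proposition}\label{prop:Fried}
Let $f$ be continuous on $S$ with $\db(fT)=0$, and let $W\Subset X$. Then there are $f_l\in C^\infty(X)$ such that $\|f_l-f\|_W+\|\db f_l\|_W\to0$.
\end{proposition}

The usual commutator argument is not available, because the coefficients of $T$ are only measures. We argue by duality instead. The next two lemmas construct the test functions.

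Let $B\Subset X$ be the unit ball of a chart defined near $\overline B$. Put
\[
\rho=|z|^2-1,\qquad\beta_0=\ddb\rho,\qquad\sigma=\beta_0\wedge T .
\]
The first lemma is of a known type (compare \cite{Xing}), and we include a proof.

\begin{lemma}\label{lem:weak}
Let $v_j$ be uniformly bounded plurisubharmonic functions on $B$ which converge in $L^1_{\rm loc}$ to a plurisubharmonic function $v$. Then $v_jT_j\to vT$ weakly on $B$.
\end{lemma}

\begin{proof}
It suffices to test against $\zeta\alpha$, where $\zeta\in C_c^\infty(B)$ is real and $\alpha$ is a constant positive $(1,1)$-form. Fix a ball $B'$ with $\Supp\zeta\subset B'\Subset B$, and fix $M\geq\sup_j\sup_B|v_j|$. Take nonnegative $\chi,\chi'\in C_c^\infty(B')$ with $\chi=1$ on $\Supp\zeta$ and $\chi'=1$ on $\Supp\chi$.

Let $u$ be smooth and plurisubharmonic on $B'$, with $|u|\leq M$. For $l\geq j$ put
\[
y=\varphi_j-\varphi_l\geq0,\qquad R=\alpha\wedge\sum_{k=0}^{n-2}\omega_j^k\wedge\omega_l^{n-2-k}.
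\]
Then $\alpha\wedge(T_j-T_l)=\ddb y\wedge R$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\Big|\int u\zeta\alpha\wedge(T_j-T_l)\Big|^2\leq\int P(\zeta u)\wedge R\cdot\int\chi P(y)\wedge R .
\]
The first factor is bounded independently of $u$, $j$ and $l$. This follows from the Chern--Levine--Nirenberg inequality, since $2P(u)\leq\ddb(u+M)^2$. The second factor equals
\[
\frac12\int y^2\,\ddb\chi\wedge R-\int\chi y\,\ddb y\wedge R\leq C\int\chi'y\,(\beta_0+\omega_l)\wedge R .
\]
By the Bedford--Taylor convergence theorem, the last integral tends to $0$ when first $l\to\infty$ and then $j\to\infty$. So there are numbers $\epsilon_j\to0$, independent of $u$, with
\[
\Big|\int u\zeta\alpha\wedge(T_j-T)\Big|\leq\epsilon_j .
\]
By regularization, this holds for all plurisubharmonic $u$ on $B$ with $|u|\leq M$. Hence, for all $j$ and $l$,
\[
\Big|\int\zeta\alpha\wedge(v_jT_j-vT)\Big|\leq\epsilon_j+2\epsilon_l+\Big|\int(v_j-v)\zeta\alpha\wedge T_l\Big| .
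\]
Let $j\to\infty$ and then $l\to\infty$.
\end{proof}

Next we solve the linear equation $\ddb u\wedge T=h\sigma$, up to a small measure, by means of a nonlinear one. We use the following case of a theorem of Guan and Li \cite[Theorem 1.1]{GL}. Let $\alpha$ be a real $(1,1)$-form, not necessarily closed or positive, and let $\mu$ be a positive volume form, both smooth on $\overline B$. Consider the problem
\[
\alpha+\ddb u>0,\qquad(\alpha+\ddb u)^n=\mu\ \text{ on }\overline B,\qquad u|_{\partial B}=0 .
\]
If some function in $C^\infty(\overline B)$ satisfies these conditions with $\geq\mu$ in place of $=\mu$, then the problem has a solution in $C^\infty(\overline B)$.

\begin{lemma}\label{lem:test}
Let $h\in C_c^\infty(B)$ with $0\leq h\leq1$. There is a constant $C$ with the following property. For each $0<\tau\leq1$ there is a function $u$ on $B$ such that $\varphi+\tau u$ is plurisubharmonic, $\rho\leq u\leq0$, and
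\[
\ddb u\wedge T=h\sigma+\nu,\qquad\text{where }\ \nu\geq0\ \text{ and }\ \int_B(-\rho)\,d\nu\leq C\tau .
\]
\end{lemma}

\begin{proof}
For each $j$, let $u_j\in C^\infty(\overline B)$ solve
\[
\omega':=\omega_j+\tau(\ddb u_j-h\beta_0)>0,\qquad(\omega')^n=\omega_j^n,\qquad u_j|_{\partial B}=0 .
\]
The solution exists because $\rho$ is a subsolution. The inequality of arithmetic and geometric means gives $\omega'\wedge\omega_j^{n-1}\geq\omega_j^n$ and $\omega_j\wedge(\omega')^{n-1}\geq(\omega')^n$. That is,
\[
\nu_j:=(\ddb u_j-h\beta_0)\wedge T_j\geq0,\qquad(\ddb u_j-h\beta_0)\wedge(\omega')^{n-1}\leq0 .
\]
By the maximum principle, the first inequality implies $u_j\leq0$, and the second implies $u_j\geq\rho$.

The function $v_j=\varphi_j+\tau u_j$ is plurisubharmonic, since $\widetilde\omega:=\ddb v_j=\omega'+\tau h\beta_0$. Moreover,
\begin{equation}\label{eq:sum}
\ddb u_j\wedge\sum_{k=0}^{n-1}\widetilde\omega^k\wedge\omega_j^{n-1-k}=\frac{\widetilde\omega^n-(\omega')^n}{\tau}\leq n\,h\beta_0\wedge\widetilde\omega^{n-1}.
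\end{equation}
Both $\rho$ and $u_j$ vanish on $\partial B$, so
\[
I_k:=\int_B(-\rho)\,\ddb u_j\wedge\widetilde\omega^k\wedge\omega_j^{n-1-k}=\int_B(-u_j)\,\beta_0\wedge\widetilde\omega^k\wedge\omega_j^{n-1-k}.
\]
As in the usual proof of the concavity of the Monge--Amp\`ere energy,
\[
I_{k+1}-I_k=\tau\int_BP(u_j)\wedge\beta_0\wedge\widetilde\omega^k\wedge\omega_j^{n-2-k}\geq0\qquad(0\leq k\leq n-2).
\]
Thus \eqref{eq:sum} gives $I_0\leq\int_B(-\rho h)\beta_0\wedge\widetilde\omega^{n-1}$. It follows that
\begin{align*}
\int_B(-\rho)\,\nu_j&\leq\int_B(-\rho h)\,\beta_0\wedge(\widetilde\omega^{n-1}-\omega_j^{n-1})\\
&=\tau\int_Bu_j\,\ddb(-\rho h)\wedge\beta_0\wedge\sum_{k=0}^{n-2}\widetilde\omega^k\wedge\omega_j^{n-2-k}\leq C\tau .
\end{align*}
The last step is the Chern--Levine--Nirenberg inequality on $\Supp h$. The constant is independent of $j$ and $\tau$, because $u_j$, $v_j$ and $\varphi_j$ are uniformly bounded.

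A subsequence of $v_j$ converges in $L^1_{\rm loc}(B)$ to a plurisubharmonic function $v$. The inequalities $\varphi+\tau\rho\leq v\leq\varphi$ hold almost everywhere, hence everywhere. Put $u=(v-\varphi)/\tau$. By Lemma \ref{lem:weak}, $u_jT_j\to uT$ along the subsequence. Therefore $\nu_j\to\nu:=\ddb u\wedge T-h\sigma$, and $\nu$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Fried}]
Extend $f$ continuously to $X$. Let $\zeta\in C_c^\infty(B)$, and put $g=\zeta f$ and $\gamma=f\db\zeta$. We shall find $g_l\in C_c^\infty(B)$ with
\begin{equation}\label{eq:local}
\|g_l-g\|_B+\|\db g_l-\gamma\|_B\to0 .
\end{equation}
The proposition then follows by summing over finitely many such $\zeta$ whose sum is $1$ near $\overline W$.

Let $H$ be the Hilbert space obtained from the smooth compactly supported $(0,1)$-forms on $B$ with the product $\langle\alpha',\alpha\rangle=\int i\bar\alpha\wedge\alpha'\wedge T$, by dividing out the null space and completing. The continuous form $\gamma$ defines an element of $H$. The equation $\db(fT)=0$ implies
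\begin{equation}\label{eq:weakeq}
\langle\gamma,\alpha\rangle=\int g\,i\db\bar\alpha\wedge T
\end{equation}
for every smooth compactly supported $(0,1)$-form $\alpha$.

Let $\gamma'$ be the orthogonal projection of $\gamma$ onto the closure of $\db C_c^\infty(B)$ in $H$. Choose $g_l\in C_c^\infty(B)$ with $\epsilon_l:=\|\db g_l-\gamma'\|_B\to0$. By Lemma \ref{lem:Hardy} with $w=\rho$, the sequence $g_l$ converges in $L^2(\sigma)$. We claim that its limit is $g$.

For real $v\in C_c^\infty(B)$, equation \eqref{eq:weakeq} with $\alpha=\db v$ gives
\begin{equation}\label{eq:dual}
\Big|\int(g-g_l)\,\ddb v\wedge T\Big|=|\langle\gamma'-\db g_l,\db v\rangle|\leq\epsilon_l\|\db v\|_B .
\end{equation}
Fix $l$, and let $h$, $\tau$, $u$ and $\nu$ be as in Lemma \ref{lem:test}. Choose $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$, equal to $1$ near $\Supp(g-g_l)$, and such that $|\rho|\,|d\chi|$ is bounded by an absolute constant. Let $u^s$ be the convolution of $u$ with a standard radial kernel of radius $s$. Integration by parts gives
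\[
\|\db(\chi u^s)\|_B^2=\int(u^s)^2P(\chi)\wedge T-\int\chi^2u^s\,\ddb u^s\wedge T .
\]
The function $u$ is a difference of bounded plurisubharmonic functions, and their convolutions decrease to them. So, as $s\to0$, the right-hand side tends to
\[
\int u^2P(\chi)\wedge T+\int\chi^2(-u)\,(h\,d\sigma+d\nu).
\]
Since $|u|\leq|\rho|$, this is bounded by a constant independent of $l$ and $\tau$. Taking $v=\chi u^s$ in \eqref{eq:dual} and letting $s\to0$, we get
\[
\Big|\int(g-g_l)\,(h\,d\sigma+d\nu)\Big|\leq C\epsilon_l .
\]
The continuity of $g$ is used in this passage to the limit. Now let $\tau\to0$. The mass of $\nu$ on $\Supp(g-g_l)$ tends to $0$, so $|\int(g-g_l)h\,d\sigma|\leq C\epsilon_l$. The functions $h$ span a dense subspace of $L^2(\sigma)$, and the claim follows.

Finally, for every smooth compactly supported $\alpha$,
\[
\langle\gamma',\alpha\rangle=\lim_l\int g_l\,i\db\bar\alpha\wedge T=\int g\,i\db\bar\alpha\wedge T=\langle\gamma,\alpha\rangle .
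\]
Hence $\gamma'=\gamma$, which proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is necessary because $T$ is closed. Uniqueness follows from Lemma \ref{lem:int}(i).

Suppose that $\db(fT)=0$. Given $c<c_*$, choose $c'$, $a$, $b$ and $W$ as in Proposition \ref{prop:Carl}. Apply that proposition to the functions $f_l$ of Proposition \ref{prop:Fried}, taking first $t$ large and then $l$ large. We see that
\[
\inf_{F\in\cO(\Omega_c)}\|f-F\|_{\Omega_c}=0 .
\]
Choose $c_k\uparrow c_*$ and $F_k\in\cO(\Omega_{c_k})$ with $\|f-F_k\|_{\Omega_{c_k}}\to0$. By Lemma \ref{lem:int}(i), the sequence $F_k$ is uniformly Cauchy on each compact subset of $X$. Its limit $F\in\cO(X)$ equals $f$ almost everywhere with respect to $\beta\wedge T$. This measure has support $S$, so $F=f$ on $S$ by continuity.
\end{proof}

In the next section we need the following special case.

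\begin{corollary}\label{cor:germ}
Every section over $S$ of the sheaf $\cO_X$ is induced by a holomorphic function on $X$.
\end{corollary}

\begin{proof}
The values of the section form a continuous function $f$ with $\db(fT)=0$. Let $F$ be its extension. Suppose that the germ of $F$ at some $p\in S$ differs from the given germ. Then $S$ lies in a proper analytic subset near $p$. This is impossible, because $T$ puts no mass on pluripolar sets.
\end{proof}

\section{Proof of Theorem \ref{thm:top}}

In this section $\varphi$ is smooth and $\omega=\ddb\varphi$. By \eqref{eq:exp} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:off}
\omega^n=0\quad\text{and}\quad\db\varphi\wedge T=0\qquad\text{on }X\setminus\Sigma .
\end{equation}
For $c<c_*$, the set $K_c=\{\varphi\leq c\}$ is compact. Hence $\Lambda$ is closed in $(-\infty,c_*)$, and only finitely many critical points lie over a compact interval in $(-\infty,c_*)\setminus\Lambda$. If $c\notin\Lambda$, then $K_c$ is the union of $\overline{\Omega_c}$ and finitely many isolated points, the critical points of index $0$ at level $c$.

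We extend a function one level at a time, as in the Morse-theoretic proof of the Hartogs theorem by Merker and Porten \cite{MP}. The local extension comes from the Cartan--Thullen argument. The first lemma below keeps the extension single-valued.

\begin{lemma}\label{lem:index}
Let $p$ be a nondegenerate critical point of $\varphi$ of index $0$ or $1$. Then $p\in\Sigma$. If the index is $1$ and $U$ is a small ball about $p$ in Morse coordinates, then both components of $U\cap\{\varphi<\varphi(p)\}$ meet $\Sigma$.
\end{lemma}

\begin{proof}
Let $q$ be the quadratic part of $\varphi$ in holomorphic coordinates centered at $p$. If the index is $0$, then $\omega>0$ at $p$, and so $p\in\Sigma$.

Let the index be $1$. On the kernel of $\ddb q$ we have $q(iz)=-q(z)$. If this kernel has complex dimension $k$, it therefore contains a real subspace of dimension $k$ on which $q\leq0$. Since $q$ is positive definite on a real hyperplane, $k\leq1$. After a linear change of coordinates, $\ddb q\geq\sum_{j\geq2}i\,dz_j\wedge d\bar z_j$. Then $P(q)\wedge(\ddb q)^{n-1}>0$ wherever $\partial q/\partial z_1\neq0$.

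The real-linear function $\partial q/\partial z_1$ is not identically zero, as $q$ is nondegenerate. Choose $z$ with $q(z)<0$ and $\partial q/\partial z_1(z)\neq0$. By Taylor's formula, for small $\epsilon>0$ we have $\varphi<\varphi(p)$ and $P(\varphi)\wedge T>0$ at both points $\pm\epsilon z$. In Morse coordinates, $\varphi-\varphi(p)=-x_1^2+x_2^2+\dots+x_{2n}^2$, and the two components are distinguished by the sign of $x_1$. Since $q(z)<0$, we have $dx_1(z)\neq0$ at $p$. So the points $\pm\epsilon z$ lie in different components.
\end{proof}

The second lemma says that, away from $\Lambda$, a new piece of $\Sigma$ can begin only at a local minimum.

\begin{lemma}\label{lem:birth}
Let $c\notin\Lambda$ and $c<c+\epsilon<c_*$, and suppose that $(c,c+\epsilon]$ contains no critical value. Let $A$ be an open and closed subset of $\Sigma\cap K_{c+\epsilon}$. If $A$ is disjoint from $\Omega_c$ and contains no critical point of index $0$, then $A\cap\Omega_{c+\epsilon/2}=\emptyset$.
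\end{lemma}

\begin{proof}
We may assume that $c=0$. Take a smooth $\chi\geq0$ equal to $1$ near $A$ and to $0$ near $(\Sigma\cap K_\epsilon)\setminus A$. Put $\eta=\chi\,i\db\varphi\wedge T$. By \eqref{eq:off}, on $\Omega_\epsilon$ we have
\begin{equation}\label{eq:eta}
d\eta=\chi\,\omega^n,\qquad d\varphi\wedge\eta=\chi P(\varphi)\wedge T .
\end{equation}
The form $\eta$ vanishes on $\Omega_0$. It also vanishes near the isolated points of $K_0$, which belong to $\Sigma\setminus A$. So $\eta$ vanishes to infinite order on $K_0$.

By the Morse lemma and compactness,
\[
\operatorname{dist}(\cdot,K_0)^2\leq C\varphi\quad\text{and}\quad\varphi\leq C|\partial\varphi|_\beta^2\qquad\text{on }K_\epsilon\setminus K_0 .
\]
The first inequality shows that, for every integer $N$, the form $\varphi^{-N}\eta$ is smooth on $\Omega_\epsilon$ when extended by zero to $K_0$. To use the second, diagonalize $\omega$ with respect to $\beta$ at a point of $K_\epsilon$. Let $0\leq\lambda_j\leq C$ be the eigenvalues, and let $b_j$ be the components of $\partial\varphi$. Then
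\[
nP(\varphi)\wedge T=\sum_j|b_j|^2\prod_{l\neq j}\lambda_l\;\beta^n\geq C^{-1}|\partial\varphi|^2_\beta\,\omega^n .
\]
Hence there is a constant $C_0$ such that
\begin{equation}\label{eq:Fischer}
\varphi\,\omega^n\leq C_0P(\varphi)\wedge T\qquad\text{on }K_\epsilon\setminus K_0 .
\end{equation}

Let $\kappa$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,\epsilon/2]$ and to $0$ near $[\epsilon,\infty)$. By Stokes' theorem, \eqref{eq:eta} and \eqref{eq:Fischer},
\[
0=\int_{\Omega_\epsilon}d\big(\kappa(\varphi)\varphi^{-N}\eta\big)\leq(C_0-N)\int_{\Omega_\epsilon\setminus K_0}\kappa(\varphi)\varphi^{-N-1}\chi P(\varphi)\wedge T .
\]
Take $N>C_0$. Then $\chi P(\varphi)\wedge T=0$ on $\Omega_{\epsilon/2}\setminus K_0$, and $\chi\omega^n=0$ there by \eqref{eq:Fischer}. Both forms also vanish on $K_0$, by \eqref{eq:eta}. Thus $\chi(\ddb e^\varphi)^n=0$ on $\Omega_{\epsilon/2}$. Since $\chi=1$ near $A$ and $A\subset\Sigma$, the lemma follows.
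\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $f$ be holomorphic on an open set $V\supset Z$. Call a number $c\leq c_*$ \emph{good} if some $F\in\cO(\Omega_c)$ has the same germ as $f$ at each point of $Z\cap\Omega_c$. Such an $F$ is unique by Lemma \ref{lem:int}(ii). Hence a supremum of good numbers is good. The number $\min\varphi$ is good, because its sublevel set is empty. It therefore suffices to show that, if $c<c_*$ is good, then so is some larger number. Let $F\in\cO(\Omega_c)$ be as above.

\smallskip
\emph{Case 1: $c\in\Lambda$.} By compactness, there is $\epsilon>0$ with $c+\epsilon<c_*$ and $S\cap\{|\varphi-c|\leq\epsilon\}\subset V$. Let $A$ be the set of points of $S\cap\{c-\epsilon<\varphi<c\}$ at which $F$ and $f$ have different germs. By the identity theorem, $A$ is open and closed in that set. It does not meet $\Sigma$.

Suppose that $p\in A$. Take $\kappa\in C_c^\infty((c-\epsilon,c))$ with $\kappa(\varphi(p))=1$, and put $L=S\cap\varphi^{-1}(\Supp\kappa)$. Take a smooth $\chi$ equal to $1$ near $L\cap A$ and to $0$ near $L\setminus A$. By \eqref{eq:off}, the compactly supported function $u=\chi\kappa(\varphi)$ satisfies $P(u)\wedge T=0$. Lemma \ref{lem:Hardy} with $w=\psi$ gives $u=0$ on $S$, although $u(p)=1$. Hence $A$ is empty.

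So the germs of $F$ on $S\cap\Omega_c$ and those of $f$ on $S\cap\{|\varphi-c|<\epsilon\}$ form a section of $\cO_X$ over $S\cap\Omega_{c+\epsilon}$. Each component of $\Omega_{c+\epsilon}$ is a Stein manifold, of which $\varphi$ is an exhaustion. Since $Z\subset S$, Corollary \ref{cor:germ} shows that $c+\epsilon$ is good.

\smallskip
\emph{Case 2: $c\notin\Lambda$.} Embed $X$ as a closed submanifold of some $\C^M$, and let $r$ be a holomorphic retraction of a neighborhood onto $X$. For a multi-index $\alpha$, put $F_\alpha=\partial^\alpha(F\circ r)|_{\Omega_c}$. This function is holomorphic on $\Omega_c$, and it equals $\partial^\alpha(f\circ r)$ on $\Sigma\cap\Omega_c$. Since $\Sigma\cap K_c$ is a compact subset of $V$, Cauchy's estimates give $C,\delta>0$ such that
\[
|F_\alpha|\leq C\,\alpha!\,\delta^{-|\alpha|}\qquad\text{for all }\alpha
\]
on $\Sigma\cap\Omega_c$. By Lemma \ref{lem:int}(ii), the same bounds hold on $\Omega_c$. So the Taylor series of $F\circ r$ at any point of $\Omega_c$ converges on the polydisc of radius $\delta$. Consequently, if $U\subset X$ is open with diameter less than $\delta$, the restriction of $F$ to any one component of $U\cap\Omega_c$ extends holomorphically to $U$.

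For each $p$ with $\varphi(p)=c$, we now choose a small neighborhood $U_p$ and a function $F_p\in\cO(U_p)$ with $F_p=F$ on $U_p\cap\Omega_c$. If $p$ is a regular point or has index at least $2$, we can take $U_p\cap\Omega_c$ connected, and the preceding paragraph gives $F_p$. If $p$ has index $0$ or $1$, then $p\in\Sigma$ by Lemma \ref{lem:index}. In that case we take a Morse ball $U_p\subset V$ and put $F_p=f$. By the same lemma, each component of $U_p\cap\Omega_c$ meets $\Sigma$, so $F=f$ on it.

At a point of $\partial\Omega_c$, the germ of an extension of $F$ is unique. The other points at level $c$ are isolated in $K_c$. Hence $F$ and the $F_p$ define a section of $\cO_X$ over the compact set $K_c$. This section is induced by a function $\widetilde F\in\cO(\Omega_{c+2\epsilon})$, for some $\epsilon>0$ with $c+2\epsilon<c_*$. We may assume that $(c,c+\epsilon]$ contains no critical value.

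Apply Lemma \ref{lem:birth} to the set of points of $\Sigma\cap K_{c+\epsilon}$ at which $\widetilde F$ and $f$ have different germs. It shows that the germs agree on $\Sigma\cap\Omega_{c+\epsilon/2}$. Since $Z$ coincides with $\Sigma$ over $[c,c+\epsilon]$, the number $c+\epsilon/2$ is good.

\smallskip
Thus $c_*$ is good, and $\Omega_{c_*}=X$. If $V$ is connected, then $F=f$ on $V$ by the identity theorem.
\end{proof}

\section{Examples}

The examples are on $\C^n$. Passing to a large sublevel set turns them into examples on bounded hyperconvex domains. We write $\widetilde{\max}$ for a regularized maximum with a small parameter \cite[Chapter I, Section 5]{Demailly}.

\begin{example}\label{ex:thin}
On $\C^2$ let $\varphi=\widetilde{\max}(|z_1|^2,|z_2|^2,1+|z|^2/4)$. This function is convex, and its only critical point is the nondegenerate minimum at $0$. The form $\ddb\varphi$ vanishes nowhere, so $S=\C^2$. A theorem on neighborhoods of $S$ therefore says nothing here. On the other hand, $Z=\Sigma$ does not meet the open sets on which $\varphi=|z_j|^2$. Outside a compact set, it lies in $\{-1\leq|z_1|^2-|z_2|^2\leq1\}$.
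\end{example}

\begin{example}\label{ex:top}
In Theorem \ref{thm:top}, the set $Z$ cannot be replaced by $\Sigma$ for every $\varphi$. The function $\varphi=\widetilde{\max}(|z_1|^2,\dots,|z_n|^2,1)$ does not depend on $z_1$ near $\{z_1=0\}$. So $\{z_1\neq0\}$ is a connected neighborhood of $\Sigma$, and $1/z_1$ does not extend.

Nor can $\Sigma$ be replaced by $\Supp(\ddb\varphi)^n$, even for Morse functions. For $\varphi=\widetilde{\max}(\log|z|^2,\frac12\log(1+|z|^2))$, that support is contained in a ball.
\end{example}

\begin{example}
In Theorem \ref{thm:main}, continuity of $f$ cannot be weakened to boundedness. On $\C^2$ let $\varphi=\log^+|z_1|+\log^+|z_2|$, and let $f$ be the indicator function of $\{|z_1|=1\}$. Then $fT=\ddb\log^+|z_1|$ is closed, but it is not of the form $FT$ with $F$ holomorphic.
\end{example}

\begin{example}\label{ex:theta}
For $N\geq2$ put $f_N=z_1^{N+1}\bar z_2/|z|^2$. These functions are familiar in connection with Forelli's theorem \cite{Forelli}. They are of class $C^{N-1}$ and holomorphic on each complex line through $0$, but they are not holomorphic. For $\varphi=\log|z|$, the current $T$ is a multiple of the average of these lines, so $\db(f_NT)=0$. Hence Theorem \ref{thm:main} fails if $\varphi$ is not locally bounded.

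Now let $\varphi=\log^+|z|$, so that $m=0$, and modify $f_N$ near $0$ to make it smooth. The measure $P(f_N)\wedge T$ is carried by the unit sphere, and $\|\db f_N\|_{\Omega_b}$ is bounded in $N$. We also have $\|f_N\|_{\Omega_c}^{1/N}\to e^c$ for each $c>0$. By invariance under rotation of $z_2$, the function $f_N$ is orthogonal to all holomorphic functions in $L^2(\Omega_a,\beta\wedge T)$. The inequality of Corollary \ref{cor:stab} therefore forces $a\leq(1-\theta)b$, that is, $\theta\leq(b-a)/(b-m)$.
\end{example}

\end{document}
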